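\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pd}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tors}{Tors}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[L\^e Numbers and Topological Type]{L\^e Numbers and Topological Type for Two-Dimensional Critical Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massey asked whether a family of hypersurface singularities with constant L\^e numbers has constant embedded topological type. Fern\'andez de Bobadilla showed that it does for one-dimensional critical loci in at least five variables, and gave counterexamples with three-dimensional critical loci. We settle the two-dimensional case: the family $xz^2+y^4+twy^2z$ has constant L\^e numbers, but its special and general members are not even abstractly homeomorphic. Its suspensions give counterexamples in every ambient dimension in which a reduced hypersurface can have a two-dimensional singular locus. We also show that a single germ deforms with constant L\^e numbers to infinitely many embedded topological types, and we give a homogeneous example which bears on Zariski's Question B.
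\end{abstract}

\maketitle

\section{The L\^e--Ramanujam Theorem and Non-isolated Singularities}\label{sec:intro}

Let $f_t:(\C^{n+1},\0)\to(\C,0)$ be an analytic family of germs with isolated critical points. The theorem of L\^e and Ramanujam \cite{LR} asserts that, for $n\neq2$,
\begin{equation}\label{eqn:LR}
\mu_\0(f_t)\text{ is constant}\quad\Longrightarrow\quad\text{the embedded topological type of $V(f_t)$ at $\0$ is constant.}
\end{equation}
The case $n=2$ is treated in the recent preprint \cite{OpenAI}.

Now let the $f_t$ be reduced, with critical loci $\Sigma f_t$ of dimension $s$, so that $s\leq n-1$. The role of the Milnor number is then played by Massey's \textbf{L\^e numbers} $\lambda^0,\dots,\lambda^s$ \cite{levar1,levar2,lecycles}; their definition is recalled in Section~\ref{sec:appendix}. Massey proved that, if the L\^e numbers with respect to suitable coordinates are constant and $s\leq n-3$, then the Milnor fibrations of the $f_t$ are diffeomorphic. He also raised the question of whether (\ref{eqn:LR}) itself survives: \textbf{does a family with constant L\^e numbers have constant embedded topological type?}

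\medskip

The two main results on this question are due to Fern\'andez de Bobadilla. In \cite{Bob05} he gave counterexamples with $s=3$, and in \cite{Bob13} he proved that the answer is yes for $s=1$ in at least five variables. To our knowledge, the case $s=2$ has remained undecided; see \cite{ET} for a recent discussion of the problem. We show that the answer in this case is no, for every possible $n$.

\begin{thm}[Theorem~\ref{thm:main}]
Suppose that $2\leq s\leq n-1$, and put $q=n-s-1$. On $\C^{n+1}$, with coordinates $v_1,\dots,v_{s-2},w,x,y,z,u_1,\dots,u_q$, let
\[
f_t=xz^2+y^4+twy^2z+u_1^2+\dots+u_q^2 .
\]
Every $f_t$ is irreducible, has an $s$-dimensional critical locus, and has generic L\^e numbers
\[
\lambda^s=3,\qquad\lambda^{s-1}=6,\qquad\lambda^i=0\quad(i\leq s-2)
\]
at the origin. For $t\neq0$, the germs of $V(f_t)$ and $V(f_0)$ at the origin are not homeomorphic.
\end{thm}

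The essential case is $s=2$, $q=0$, a family of threefolds in $\C^4$. We include $s>2$ because it takes no extra work. Together with \cite{LR} and \cite{Bob13}, the theorem completes the answer to Massey's question in five or more variables: it is yes for $s\leq1$ and no for $2\leq s\leq n-1$. We do not address the case $s=1$ in three or four variables.

\medskip

Why should anything go wrong when $s=2$? An isolated singularity cannot split into two singular points of the zero fiber unless new critical points appear off that fiber. This is the non-splitting theorem of Gabrielov, Lazzeri, and L\^e \cite{Gab,Laz,LeAC}. We observe in Section~\ref{sec:splitting} that a special point on a \emph{curve} of singularities can do exactly this. Adding a variable turns the two resulting points into two curves on a singular surface, and these curves coincide when $t=0$. The L\^e numbers record only a weighted sum of the multiplicities of the curves, and this sum is conserved (Section~\ref{sec:lenums}). The torsion in the local homology of the hypersurface, on the other hand, detects whether the curves are distinct (Section~\ref{sec:torsion}).

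Varying the order of contact of the two curves gives the following.

\begin{thm}[Theorem~\ref{thm:infinite}]
The germ $xz^2+y^4$ on $\C^4$ has deformations with constant L\^e numbers to infinitely many different embedded topological types.
\end{thm}

In Section~\ref{subsec:zariski} we homogenize the example to a pencil of quartics. This yields an explicit Whitney equisingular family of isolated singularities in $\C^4$ whose projectivized tangent cones are reduced, irreducible, and not homeomorphic.

\section{Splitting without New Critical Points}\label{sec:splitting}

Fix $t\in\C$ and an integer $k\geq1$, and set $\tau=tw^k$. In this section and the next two, we study the polynomial
\[
h=h_{k,t}:=xz^2+\tau y^2z+y^4
\]
on $\C^4$. It is weighted homogeneous for the weights $(1,2k,k,k)$ on $(w,x,y,z)$. It is irreducible, since it has degree one in $x$ and its two coefficients are coprime. From $\pd h/\pd x=z^2$ and $\pd h/\pd y=2y(2y^2+\tau z)$, we see that its critical locus is the plane
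\[
\Pi:=V(y,z).
\]
This plane contains the smooth curves
\[
C:=V(x,y,z)\qquad\text{and}\qquad C':=V(4x-\tau^2,y,z).
\]
They are equal if $t=0$, and meet only at the origin if $t\neq0$.

\begin{defin}
A function has \textbf{type} $\mathrm{I}$, $\mathrm{II}$, $\mathrm{III}$, or $\mathrm{IV}$ at a point $p$ if, in some analytic coordinates $(w',x',y',z')$ centered at $p$, it is equal to
\[
\mathrm{I}:\ z'^2+y'^4,\qquad\mathrm{II}:\ z'(x'z'+y'^2),\qquad\mathrm{III}:\ z'^2+x'y'^4,\qquad\mathrm{IV}:\ x'z'^2+y'^4,
\]
respectively.
\end{defin}

\begin{prop}[Local Types]\label{prop:types}
The function $h$ has type $\mathrm{I}$ at every point of $\Pi\setminus(C\cup C')$. If $t=0$, it has type $\mathrm{IV}$ at every point of $C=C'$. If $t\neq0$, it has type $\mathrm{II}$ at every point of $C\setminus\{\0\}$ and type $\mathrm{III}$ at every point of $C'\setminus\{\0\}$.
\end{prop}

\begin{proof}
Let $p\in\Pi$. Suppose first that $x(p)\neq0$. Near $p$, we complete the square:
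\[
h=z'^2+\frac{4x-\tau^2}{4x}\,y^4,\qquad z'=\sqrt{x}\left(z+\frac{\tau y^2}{2x}\right).
\]
If $p\notin C'$, the coefficient of $y^4$ is a unit, and we absorb a fourth root of it into $y$. This gives type I. If $p\in C'$, the coefficient vanishes at $p$ and its $x$-derivative there is $1/x(p)$, so we may take it as the coordinate $x'$. This gives type III.

Suppose next that $x(p)=0$ and $\tau(p)\neq0$. Near $p$, the polynomial $X^2-\tau X+x$ has analytic roots $a$ and $b$ with $a(p)=0$ and $b(p)=\tau(p)$, and
\[
h=(y^2+az)(y^2+bz).
\]
The functions
\[
w'=w-w(p),\qquad x'=\frac ab=\frac{x}{b^2},\qquad y'=y\sqrt{1-\frac ab},\qquad z'=y^2+bz
\]
are coordinates at $p$, and $y^2+az=x'z'+y'^2$. This gives type II.

Finally, if $t=0$, then $h=xz^2+y^4$, which has type IV along $C$.
\end{proof}

\begin{exm}\label{exm:splitting}
Regard $\tau$ as a parameter, and consider the functions $xz^2+\tau y^2z+y^4$ on $\C^3$. For every $\tau$, the critical locus is exactly the $x$-axis, and the generic transversal singularity is a tacnode. For $\tau=0$, the axis has one special point, of type IV. For $\tau\neq0$, it has two: a point of type II at $x=0$, and a point of type III at $x=\tau^2/4$. Thus the special point splits, although no critical point appears off the zero fiber.
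\end{exm}

We write $F_{f,p}$ for the Milnor fiber of $f$ at $p$. All homology has $\Z$ coefficients, and $\wt\chi$ is the reduced Euler characteristic. We use two standard facts about weighted homogeneous polynomials. First, the Milnor fibration at the origin is equivalent to the global fibration, with fiber $f^{-1}(1)$ \cite[\S9]{Milnor}. Second, the Milnor fiber of a sum in separate variables is homotopy equivalent to the join of the two Milnor fibers, compatibly with the monodromies \cite{Oka,Sakamoto}. In particular, adding the square of a new variable raises the degrees in $\wt H_*(F_{f,p})$ by one, and multiplies the monodromy by $-1$.

\begin{lem}\label{lem:fibers}
Let $R=\Z[T]/(1+T+T^2+T^3)$. For each of the four types, the reduced homology of the Milnor fiber is concentrated in a single degree, and is as follows.
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{degree}&\text{group}&\text{monodromy}&\wt\chi\\ \hline
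\mathrm{I}&1&R&-T&-3\\
\mathrm{II}&1&\Z&1&-1\\
\mathrm{III}&2&\Z&-1&1\\
\mathrm{IV}&2&R&T&3
\end{array}
\]
Moreover, $\wt\chi(F_{h,\0})=3$ for all $k$ and $t$.
\end{lem}

\begin{proof}
The Milnor fiber of $z^2$ has $\wt H_0=\Z$, with monodromy $-1$. That of $y^4$ has $\wt H_0\cong R$, with monodromy $T$. For $m\geq1$, the fibration $xz^m:(\C^*)^2\to\C^*$ is trivial with fiber $\C^*$, so $xz^m$ has $\wt H_1=\Z$ with trivial monodromy. Taking joins gives rows I, III, and IV.

For $g=z(xz+y^2)$, the map $(g,y,z)$ is an isomorphism from $\C^3\setminus V(g)$ onto $\C^*\times\C\times\C^*$. The fibration is therefore trivial with fiber $\C\times\C^*$, which gives row II.

For the last claim, we split $h^{-1}(1)$ into two parts. Where $z\neq0$ we can solve for $x$, so this part is $\C^2\times\C^*$. Where $z=0$ the equation is $y^4=1$, so this part is four copies of $\C^2$. Hence $\chi(h^{-1}(1))=0+4$.
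\end{proof}

Let $\one_S$ denote the indicator function of a set $S$. The last two results combine into a formula whose coefficients do not depend on $k$ or $t$.

\begin{cor}\label{cor:euler}
For every $p\in\Pi$,
\[
\wt\chi(F_{h,p})=-3\cdot\one_\Pi(p)+2\cdot\one_C(p)+4\cdot\one_{C'}(p).
\]
\end{cor}

To pass to more variables, we fix $s\geq2$ and $q\geq0$, put $n=s+q+1$, and define
\begin{equation}\label{eqn:suspension}
\hat h(\mathbf v,w,x,y,z,\mathbf u):=h(w,x,y,z)+u_1^2+\dots+u_q^2
\end{equation}
on $\C^{n+1}=\C^{s-2}\times\C^4\times\C^q$. This polynomial is irreducible for the same reason as $h$. For $S\subseteq\C^4$, we write $\hat S=\C^{s-2}\times S\times\{\0\}$. Then $\Sigma\hat h=\hat\Pi$, a linear space of dimension $s$.

\section{L\^e Cycles and Euler Characteristics}\label{sec:lenums}

There are two ways to read ``constant L\^e numbers'': one may fix a coordinate system for the whole family, or one may use generic coordinates for each member. We verify both. For the first, put $\xi=x-z$.

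\begin{prop}[Fixed Coordinates]\label{prop:fixed}
For all $k$ and $t$, the coordinates $\z=(\mathbf v,w,\xi,y,z,\mathbf u)$ are prepolar for $\hat h$ at the origin, and the only non-zero L\^e cycles are
\[
\Lambda^s_{\hat h,\z}=3[\hat\Pi]\qquad\text{and}\qquad\Lambda^{s-1}_{\hat h,\z}=2[\hat C]+4[\hat C'].
\]
Consequently, $\lambda^s_{\hat h,\z}(\0)=3$, $\lambda^{s-1}_{\hat h,\z}(\0)=6$, and all other L\^e numbers are zero.
\end{prop}

\begin{proof}
We begin with $s=2$ and $q=0$. In the new coordinates, $h=\xi z^2+z^3+\tau y^2z+y^4$, and
\[
\frac{\pd h}{\pd z}=2\xi z+3z^2+\tau y^2,\qquad\frac{\pd h}{\pd y}=2y(2y^2+\tau z),\qquad\frac{\pd h}{\pd\xi}=z^2 .
\]
Thus $\Gamma^3=V(2\xi z+3z^2+\tau y^2)$. Modulo $y$, its equation is $z(2\xi+3z)$. Modulo $2y^2+\tau z$, its equation is $\frac12z(4\xi+6z-\tau^2)$. Since $V(2y^2+\tau z,z)=2[\Pi]$ as a cycle, we get
\[
\Gamma^3\cdot V\left(\frac{\pd h}{\pd y}\right)=3[\Pi]+V(y,\,2\xi+3z)+V(2y^2+\tau z,\,4\xi+6z-\tau^2).
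\]
The last two cycles do not contain $\Pi$. So their sum is $\Gamma^2$, and $\Lambda^2=3[\Pi]$. Next,
\[
\Gamma^2\cdot V(z^2)=2V(y,\xi,z)+2V(y^2,4\xi-\tau^2,z)=2[C]+4[C'].
\]
This cycle is contained in $\Pi$, so it is $\Lambda^1$, and $\Gamma^1=0$ and $\Lambda^0=0$. The plane $V(w,\xi)$ is transverse to $\Pi$, and the hyperplane $V(w)$ is transverse to $C$ and $C'$. This gives the L\^e numbers.

To check that the coordinates are prepolar, stratify $V(h)$ by its smooth part, $\Pi\setminus(C\cup C')$, $C\setminus\{\0\}$, $C'\setminus\{\0\}$, and $\{\0\}$. In the normal forms of Proposition~\ref{prop:types}, the function does not depend on the coordinates along the stratum. Thom's $a_h$ condition therefore holds, and the stratification is good. The hyperplane $V(w)$ is transverse to $\Pi$, $C$, and $C'$. It is transverse to the smooth part of $V(h)$ because the critical locus of $h_{|_{V(w)}}=xz^2+y^4$ is contained in $\Pi$. That critical locus is a line, which $V(\xi)$ meets only at the origin. The further restrictions, $z^3+y^4$ and $z^3$, have isolated critical points. Hence each successive slice is prepolar.

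For general $s$ and $q$, intersecting with the hypersurfaces $V(\pd\hat h/\pd u_j)=V(u_j)$ restricts the calculation to $\mathbf u=\0$. From there on, all cycles are the products of those above with $\C^{s-2}$. The same is true of the strata in the critical locus. The hyperplanes $V(v_j)$ are transverse to all strata, and the added squares do not change the critical loci of the later slices.
\end{proof}

For generic coordinates, we use the following result of Massey \cite{lecycles}. It is stated in \cite[Proposition 3.1]{control}, in terms of a chain complex whose Euler characteristic is (\ref{eqn:altsum}).

\begin{prop}[Massey]\label{prop:massey}
Let $f:(\C^{n+1},\0)\to(\C,0)$ be a non-constant analytic germ. For generic linear coordinates $\z$, the L\^e cycles $\Lambda^i_{f,\z}$ are defined near the origin. For every $p\in\Sigma f$ near the origin, the L\^e numbers $\lambda^i_{f,\z}(p)$ are defined, and
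\begin{equation}\label{eqn:altsum}
\wt\chi(F_{f,p})=\sum_i(-1)^{n-i}\lambda^i_{f,\z}(p).
\end{equation}
\end{prop}

Formula (\ref{eqn:altsum}) lets one recover the L\^e cycles from the function $p\mapsto\wt\chi(F_{f,p})$, by descending induction on dimension. This method is Massey's \cite[Chapter 10]{lecycles}; see also \cite[Section 4]{Hepler}, where it is applied to other perverse sheaves. We need only the following case.

\begin{lem}\label{lem:reading}
Let $S_1,\dots,S_r\subseteq\Sigma f$ be smooth germs at the origin, not necessarily distinct. Suppose that there are integers $m_j$ such that
\[
\wt\chi(F_{f,p})=\sum_j(-1)^{n-\dim S_j}\,m_j\,\one_{S_j}(p)
\]
for all $p\in\Sigma f$ near the origin. Then, for generic $\z$, we have $\lambda^i_{f,\z}(\0)=\sum_{\dim S_j=i}m_j$.
\end{lem}

\begin{proof}
Write $N^i_p=V(z_0-p_0,\dots,z_{i-1}-p_{i-1})$. For generic $\z$, Proposition~\ref{prop:massey} applies and $N^i_\0$ is transverse to every $S_j$ of dimension $i$. For such an $S_j$, we have $([S_j]\cdot N^i_p)_p=\one_{S_j}(p)$ for all $p$ near the origin. Put
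\[
E^i=\Lambda^i_{f,\z}-\sum_{\dim S_j=i}m_j[S_j].
\]
The hypothesis and (\ref{eqn:altsum}) give
\[
\sum_i(-1)^i\,(E^i\cdot N^i_p)_p=0
\]
for all $p\in\Sigma f$ near the origin.

Suppose that some $E^i$ is non-zero, and take the largest such $i$. Let $Y$ be a component of $E^i$, with coefficient $c\neq0$. Choose $p\in Y$ which lies on no other component of $E^i$, and on no $E^{i'}$ with $i'<i$. The sum at $p$ reduces to $\pm c\,([Y]\cdot N^i_p)_p$, and this proper intersection number is positive. This is a contradiction. Thus all $E^i$ vanish, and the lemma follows by intersecting with $N^i_\0$.
\end{proof}

\begin{cor}[Generic Coordinates]\label{cor:generic}
For all $k$ and $t$, the generic L\^e numbers of $\hat h$ at the origin are $\lambda^s=3$, $\lambda^{s-1}=6$, and $\lambda^i=0$ for $i\leq s-2$.
\end{cor}

\begin{proof}
Adding $q$ squares multiplies $\wt\chi$ by $(-1)^q=(-1)^{n-s+1}$. By Corollary~\ref{cor:euler}, for $p\in\hat\Pi$,
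\[
\wt\chi(F_{\hat h,p})=(-1)^{n-s}\,3\cdot\one_{\hat\Pi}(p)+(-1)^{n-s+1}\left(2\cdot\one_{\hat C}(p)+4\cdot\one_{\hat C'}(p)\right).
\]
Now apply Lemma~\ref{lem:reading}.
\end{proof}

\section{Torsion in Local Homology}\label{sec:torsion}

We now distinguish the members of the family by an invariant that does not refer to their embeddings.

\begin{defin}
For a point $p$ of a topological space $X$, let $\Tors(X,p)$ be the torsion subgroup of $\bigoplus_jH_j(X,X\setminus\{p\})$.
\end{defin}

By excision, this group is preserved by homeomorphisms between open sets. It is zero at manifold points, and it is unchanged when $X$ is multiplied by $\C$.

\begin{lem}\label{lem:wang}
Let $f$ be analytic near $p\in\C^{n+1}$, with $f(p)=0$. Suppose that $\wt H_*(F_{f,p})$ is free and concentrated in one degree $d\geq1$, and let $M$ be the monodromy in that degree. Then $\Tors(V(f),p)$ is isomorphic to the torsion subgroup of $\coker(M-1)$.
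\end{lem}

\begin{proof}
Let $K\subseteq S^{2n+1}$ be the link of $V(f)$ at $p$. By the local conic structure, $H_j(V(f),V(f)\setminus\{p\})\cong\wt H_{j-1}(K)$. By universal coefficients and Alexander duality, the total homology groups of $K$ and of $S^{2n+1}\setminus K$ have isomorphic torsion subgroups. The Wang sequence of the Milnor fibration gives exact sequences
\[
0\to\coker(M_j-1)\to H_j(S^{2n+1}\setminus K)\to\ker(M_{j-1}-1)\to0,
\]
where $M_j$ is the monodromy on $H_j(F_{f,p})$. The kernels are free, so these sequences split. The cokernel is $\Z$ for $j=0$, and is zero for $j\neq0,d$.
\end{proof}

\begin{prop}\label{prop:torsion}
Let $f$ be obtained from a germ of one of the four types by adding $q$ squares of new variables, together with any number of variables on which it does not depend. Then $\Tors(V(f),p)$, at the base point $p$, is as follows.
\[
\begin{array}{c|cccc}
&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\ \hline
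q\text{ even}&0&0&\Z/2&\Z/4\\
q\text{ odd}&\Z/4&\Z/2&0&0
\end{array}
\]
\end{prop}

\begin{proof}
The monodromy is $(-1)^q$ times the one in Lemma~\ref{lem:fibers}. On $R$, the cokernel of $T-1$ is $\Z/4$, and the cokernel of $-T-1$ is $\Z$. On $\Z$, the monodromies $1$ and $-1$ give the cokernels $\Z$ and $\Z/2$, respectively. Apply Lemma~\ref{lem:wang}.
\end{proof}

\section{Massey's Question and Its Consequences}\label{sec:results}

\subsection{Main Result}

\begin{thm}\label{thm:main}
Suppose that $2\leq s\leq n-1$, and put $q=n-s-1$. On $\C^{n+1}$, with coordinates $v_1,\dots,v_{s-2},w,x,y,z,u_1,\dots,u_q$, let
\[
f_t=xz^2+y^4+twy^2z+u_1^2+\dots+u_q^2,\qquad t\in\C.
\]
\begin{enumerate}
\item Every $f_t$ is irreducible, and $\Sigma f_t$ is an $s$-dimensional linear space which does not depend on $t$.
\item For every $t$, the L\^e numbers of $f_t$ at the origin are $\lambda^s=3$, $\lambda^{s-1}=6$, and $\lambda^i=0$ for $i\leq s-2$. This holds for generic coordinates, and also for one fixed coordinate system which is prepolar for all $f_t$.
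\item If $t\neq0$, then no open neighborhood of the origin in $V(f_t)$ is homeomorphic to an open subset of $V(f_0)$.
\end{enumerate}
In particular, neither the embedded topological type nor the homeomorphism type of the link is constant in this family.
\end{thm}

\begin{proof}
The polynomial $f_t$ is the function $\hat h$ of (\ref{eqn:suspension}), with $k=1$. Item (1) was noted there. Item (2) is Proposition~\ref{prop:fixed} together with Corollary~\ref{cor:generic}.

By Proposition~\ref{prop:types}, every singular point of $V(f_0)$ comes from a point of type I or IV. Proposition~\ref{prop:torsion} then shows that $\Tors(V(f_0),p)$ is $0$ or $\Z/4$ for every $p\in V(f_0)$.

Now let $t\neq0$. Every neighborhood of the origin in $V(f_t)$ contains points which come from type II, and points which come from type III. The former have torsion group $\Z/2$ if $q$ is odd, and the latter have torsion group $\Z/2$ if $q$ is even. This proves (3). The claim about links follows, since the origin has a neighborhood which is the open cone on the link.
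\end{proof}

In contrast with (\ref{eqn:LR}), there is not even a finite list of types to which a given germ can deform with constant L\^e numbers.

\begin{thm}\label{thm:infinite}
For each $k\geq1$, the deformation $h_{k,t}=xz^2+y^4+tw^ky^2z$ of the germ $xz^2+y^4$ on $\C^4$ has constant L\^e numbers $(\lambda^2,\lambda^1,\lambda^0)=(3,6,0)$. If $k\neq l$ and $t,t'\neq0$, then $V(h_{k,t})$ and $V(h_{l,t'})$ have different embedded topological types at the origin.
\end{thm}

\begin{proof}
The L\^e numbers were computed in Section~\ref{sec:lenums}. By a theorem of L\^e \cite{LeTop,LeCalcul}, reduced germs which define hypersurfaces of the same embedded topological type have homotopy equivalent Milnor fibers.

Suppose that there is a homeomorphism of germs
\[
(\C^4,V(h_{k,t}),\0)\to(\C^4,V(h_{l,t'}),\0).
\]
We apply L\^e's theorem at each point near the origin. By Lemma~\ref{lem:fibers}, the homology of the Milnor fiber distinguishes smooth points and points of types I, II, and III from each other. So the homeomorphism maps $\Pi$ to $\Pi$, and maps the curves $C$ and $C'$ of the first hypersurface to those of the second. Hence the plane curves
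\[
V\big(x(4x-t^2w^{2k})\big)\qquad\text{and}\qquad V\big(x(4x-t'^2w^{2l})\big)
\]
have the same embedded topological type in $\Pi$. Their Milnor numbers, $4k-1$ and $4l-1$, must then be equal.
\end{proof}

\begin{rem}
The failure in Theorem~\ref{thm:main} is not caused by bad limits of tangent hyperplanes along the parameter axis. Let $F=xz^2+y^4+twy^2z$, as a function of all five variables, and let $P=y^2z$. With subscripts denoting partial derivatives,
\[
4P^2+2twF_x\,P-yF_xF_y=0.
\]
Near the origin, this gives $|P|\leq c\max(|F_x|,|F_y|)$ for some constant $c$, and so
\[
|\pd F/\pd t|=|wP|\leq c\,|w|\max(|F_x|,|F_y|).
\]
Thus the smooth part of $V(F)$ satisfies Verdier's condition (w), and hence the Whitney conditions, along the $t$-axis \cite{Verdier}. The obstruction lies inside the critical locus, where the surfaces swept out by $C$ and $C'$ meet along a whole curve in the fiber $t=0$.
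\end{rem}

\subsection{Relationship with Zariski's Question B}\label{subsec:zariski}

Question B of \cite{Zariski} asks, in part, whether hypersurface germs with the same embedded topological type have homeomorphic projectivized tangent cones. Fern\'andez de Bobadilla derived a negative answer from his counterexample to Massey's question \cite{Bob05}. Counterexamples in three and four variables were later found by Artal Bartolo, Fern\'andez de Bobadilla, Luengo, and Melle-Hern\'andez \cite{ABLM}. We follow the route of \cite{Bob05}, by adding higher-order terms to a homogeneous family. We first need a homogeneous version of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:quartic}
The quartics
\[
Q_t=y^4+xz^2w+ty^2zw,\qquad t\in\C,
\]
are irreducible, have two-dimensional critical loci in $\C^4$, and have generic L\^e numbers $(\lambda^2,\lambda^1,\lambda^0)=(3,15,9)$ at the origin. For $t\neq0$, the germs of $V(Q_t)$ and $V(Q_0)$ at the origin are not homeomorphic, and neither are the surfaces which they define in $\PP^3$.
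\end{thm}

\begin{proof}
Again, $Q_t$ has degree one in $x$ with coprime coefficients, so it is irreducible. At a critical point, $\pd Q_t/\pd x=z^2w$ vanishes. Then $\pd Q_t/\pd y=0$ gives $y=0$, and $\pd Q_t/\pd w=0$ gives $xz^2=0$. It follows that $\Sigma Q_t=\Pi\cup L_4$, where we name four lines:
\[
L_1=V(x,y,z),\quad L_2=V(4x-t^2w,y,z),\quad L_3=V(w,y,z),\quad L_4=V(w,x,y).
\]

Where $w\neq0$, we have $Q_t=h_{1,t}(w,wx,y,z)$, and $(w,wx,y,z)$ is a coordinate system. By Proposition~\ref{prop:types}, $Q_t$ has type I on $\Pi\setminus(L_1\cup L_2\cup L_3)$. Away from the origin, it has types II and III on $L_1$ and $L_2$, respectively, if $t\neq0$, and it has type IV on $L_1=L_2$ if $t=0$.

Near a point of $L_3\setminus\{\0\}$, we have $x\neq0$ and
\[
Q_t=wx\left(z+\frac{ty^2}{2x}\right)^2+\left(1-\frac{t^2w}{4x}\right)y^4,
\]
so the type is IV. Near a point of $L_4\setminus\{\0\}$, we have $z\neq0$ and $Q_t=y^4+(zw)(xz+ty^2)$, where the two factors and $y$ are part of a coordinate system. This is type I with one square added, so $\wt\chi=3$ there.

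Finally, the part of $Q_t^{-1}(1)$ where $zw\neq0$ is $\C\times(\C^*)^2$. The part where $zw=0$ consists of four contractible pieces. So $\wt\chi(F_{Q_t,\0})=3$.

Altogether, for every $t$, the function $p\mapsto\wt\chi(F_{Q_t,p})$ on $\Sigma Q_t$ is
\[
-3\cdot\one_\Pi+2\cdot\one_{L_1}+4\cdot\one_{L_2}+6\cdot\one_{L_3}+3\cdot\one_{L_4}-9\cdot\one_{\{\0\}}.
\]
Lemma~\ref{lem:reading} gives the L\^e numbers.

By Proposition~\ref{prop:torsion}, no point of $V(Q_0)\setminus\{\0\}$ has torsion group $\Z/2$. For $t\neq0$, every point of $L_2\setminus\{\0\}$ has this torsion group in $V(Q_t)$. This distinguishes the germs. It also distinguishes the projective surfaces, because away from the origin the cone is locally the product of the surface with $\C$.
\end{proof}

\begin{cor}\label{cor:zariski}
For small $|t|$, the polynomials
\[
G_t=y^4+xz^2w+ty^2zw+w^5+x^5+z^5
\]
define a Whitney equisingular, and hence topologically trivial, family of isolated singularities at the origin in $\C^4$. Their projectivized tangent cones are reduced and irreducible, and the one for $t=0$ is not homeomorphic to those for $t\neq0$.
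\end{cor}

\begin{proof}
The tangent cones are the $V(Q_t)$, so the last sentence follows from Theorem~\ref{thm:quartic}.

Regard $G$ as a germ at the origin of $\C^4\times\C$. Let $\mm=(w,x,y,z)$, and let $J$ be generated by the partial derivatives of $G$ with respect to $w,x,y,z$. Put $A=y^4$, $B=xz^2w$, and $P=y^2zw=\pd G/\pd t$. We claim that the six monomials
\[
A,\quad B,\quad P,\quad w^5,\quad x^5,\quad z^5
\]
lie in the integral closure of $\mm J$. We will use the following elements of $\mm J$:
\begin{gather*}
y\frac{\pd G}{\pd y}=4A+2tP,\qquad w\frac{\pd G}{\pd x}=z^2w^2+5x^4w,\\
x\frac{\pd G}{\pd x}=B+5x^5,\qquad z\frac{\pd G}{\pd z}=2B+tP+5z^5,\qquad w\frac{\pd G}{\pd w}=B+tP+5w^5.
\end{gather*}
Let $\nu$ be the order of vanishing along an analytic arc through the origin of $\C^4\times\C$, and let $m>0$ be the least order of the six monomials. By the valuative criterion \cite{LT}, it suffices to show that $m\geq\nu(\mm J)$.

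Suppose that $m<\nu(\mm J)$. Since $\nu(tP)>m$, the first element shows that $\nu(A)>m$. The last three elements show that, if one of $B,x^5,z^5,w^5$ has order $m$, then all four do. In that case $\nu(x)=\nu(z)=\nu(w)=m/5$, and so $\nu(B)=4m/5$, which is impossible. Thus all four have order greater than $m$, and we must have $\nu(P)=m$. It also follows that $\nu(x^4w)>m$, and so the second element gives $\nu(z^2w^2)>m$. But then $P^2=A\cdot z^2w^2$ has order greater than $2m$. This contradiction proves the claim.

Since the six monomials include a power of each of $w,x,y,z$, the zero set of $J$ near the origin is the $t$-axis. So the singularities are isolated. The integral dependence of $P$ gives
\[
|\pd G/\pd t|\leq c\,\|(w,x,y,z)\|\,\|\operatorname{grad}G_t\|
\]
near the origin, for some constant $c$. This implies condition (w), and hence the Whitney conditions, for the smooth part of $V(G)$ along the $t$-axis. Topological triviality follows from Thom's first isotopy lemma; see \cite{Verdier}.
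\end{proof}

\subsection{Comparison with Earlier Results}

\begin{rem}
The counterexample of \cite{Bob05} is built from a binary quadratic form whose coefficients depend on three further variables, one of which drops out at $t=0$. We have borrowed this shape: $h$ is a quadratic form in $y^2$ and $z$. The new feature is the use of $y^2$ in place of a coordinate. It allows one of the three coefficients to be the constant $1$, which lowers the dimension of the critical locus to two, and it creates the points of type II.
\end{rem}

\begin{rem}
It is proved in \cite{Bob05} that, in at least four variables, constant L\^e numbers imply that the homotopy type of the link is constant. So the homeomorphism type of the link cannot be replaced by its homotopy type in Theorem~\ref{thm:main}. This is why our invariant is computed at the points near the origin, and not at the origin itself.
\end{rem}

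\section{Appendix: L\^e Cycles and Prepolar Coordinates}\label{sec:appendix}

We recall the definitions from \cite[Chapter 1]{lecycles}. Let $f:(\U,\0)\to(\C,0)$ be analytic on an open subset of $\C^{n+1}$, with coordinates $\z=(z_0,\dots,z_n)$.

\begin{defin}
Put $\Gamma^{n+1}_{f,\z}=[\U]$. Provided that the intersections are proper, write, for $i=n,\dots,0$,
\[
\Gamma^{i+1}_{f,\z}\cdot V\left(\frac{\pd f}{\pd z_i}\right)=\Gamma^i_{f,\z}+\Lambda^i_{f,\z},
\]
where $\Lambda^i_{f,\z}$ collects the components which lie in $\Sigma f$. The $\Gamma^i_{f,\z}$ are the \textbf{relative polar cycles}, and the $\Lambda^i_{f,\z}$ are the \textbf{L\^e cycles}. The \textbf{L\^e numbers} at $p$ are
\[
\lambda^i_{f,\z}(p)=\left(\Lambda^i_{f,\z}\cdot V(z_0-p_0,\dots,z_{i-1}-p_{i-1})\right)_p,
\]
whenever these intersections are proper at $p$. Their values for generic linear coordinates are the \textbf{generic L\^e numbers}.
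\end{defin}

\begin{defin}
An analytic stratification of $V(f)$ is \textbf{good} if the smooth part of $V(f)$ is a stratum, and $\U\setminus V(f)$ satisfies Thom's $a_f$ condition along every stratum. A hyperplane through the origin is \textbf{prepolar} for $f$ if, near the origin, it is transverse to all strata of some good stratification, except possibly $\{\0\}$. The coordinates $\z$ are \textbf{prepolar} if each $V(z_i)$ is prepolar for the restriction of $f$ to $V(z_0,\dots,z_{i-1})$.
\end{defin}

\end{document}
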